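# An elementary proof of well-posedness for the multiphase Muskat problem with general viscosities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bierler and Matioc proved that the two-dimensional three-phase Muskat problem is locally well-posed and instantly smoothing in $H^r$, $3/2<r<2$, under the Rayleigh–Taylor condition. We give a short, self-contained proof. It uses no Calderón–Zygmund theory, Rellich identities, partitions of unity, paradifferential calculus or semigroup theory. It covers all $r>3/2$ and any number of layers. It also removes an invertibility hypothesis that Bierler and Matioc needed for unordered viscosities, which answers a question of theirs.

## 1. Introduction

### The problem and the theorem

Three fluids with densities $0<\rho_1<\rho_2<\rho_3$ and viscosities $\mu_1,\mu_2,\mu_3>0$ fill $\mathbb R^2=\mathbb C$. The permeability $\kappa$ and the gravity $g$ are positive constants. Fix $c_1>c_2=0$. For $r>3/2$ put
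$$\mathcal O_r=\{X=(f_1,f_2)\in H^r(\mathbb R;\mathbb R^2):\ c_1+f_1>f_2\},\qquad z_j(x)=x+i\big(c_j+f_j(x)\big).$$
The curves $\Gamma_j=z_j(\mathbb R)$ cut the plane into domains $\Omega_1,\Omega_2,\Omega_3$, numbered from the top. At each time the velocities and pressures satisfy
$$
\begin{gathered}
v_j=-\frac{\kappa}{\mu_j}\big(\nabla p_j+(0,\rho_jg)\big),\quad \operatorname{div}v_j=0\quad\text{in }\Omega_j,\qquad v_j\to0\ \text{ at infinity},\\
p_j=p_{j+1},\quad (v_j-v_{j+1})\cdot(-f_j',1)=0\quad\text{on }\Gamma_j .
\end{gathered}\tag{1}
$$
We call a solution of (1) *admissible* if

- $v_j$ and $p_j$ are smooth in $\Omega_j$;
- $v_j$ is bounded, and $v_j$ and $\nabla p_j$ are uniformly continuous;
- the traces $v_j\circ z_j$ and $v_{j+1}\circ z_j$ belong to $H^{r-1}$.

The interfaces move according to
$$\partial_tX=\Phi(X),\quad X(0)=X_0,\qquad\text{where }\ \Phi_j(X)=(v_j\circ z_j)\cdot(-f_j',1).\tag{2}$$
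Set
$$a_j=\frac{\mu_j-\mu_{j+1}}{\mu_j+\mu_{j+1}}\in(-1,1),\qquad \Theta_j=\frac{(\rho_j-\rho_{j+1})g\kappa}{\mu_j+\mu_{j+1}}<0,$$
and let $A=\operatorname{diag}(a_1,a_2)$ and $\Theta=\operatorname{diag}(\Theta_1,\Theta_2)$.

**Theorem 1.** *Let $r>3/2$.*

**(a)** *For every $X\in\mathcal O_r$, problem (1) has an admissible solution, unique up to a common additive constant in the pressures. Thus $\Phi$ is defined on all of $\mathcal O_r$. The Rayleigh–Taylor set*
$$\mathcal V_r=\{X\in\mathcal O_r:\ \Theta_j+a_j\Phi_j(X)<0\text{ on }\mathbb R,\ j=1,2\}$$
*is open in $H^r$.*

**(b)** *For every $X_0\in\mathcal V_r$, problem (2) has a unique maximal solution*
$$X\in C([0,T^+),\mathcal V_r)\cap C^1([0,T^+),H^{r-1}),\qquad T^+=T^+(X_0)\in(0,\infty].$$

**(c)** *If $T<T^+(X_0)$, the data-to-solution map is defined near $X_0$ and is continuous from $H^r$ to $C([0,T],H^r)\cap C^1([0,T],H^{r-1})$.*

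**(d)** *$X\in C^\infty((0,T^+),H^k)$ for every $k\in\mathbb N$. In particular, $X\in C^\infty((0,T^+)\times\mathbb R)$.*

### Previous results

The best previous result is [1, Theorem 1.1], by Bierler and Matioc. It is Theorem 1 for $3/2<r<2$, with $\mathcal O_r$ replaced by the subset $\mathcal U_r$ on which a certain boundary integral operator is invertible. They show that $\mathcal U_r=\mathcal O_r$ if $a_1a_2\ge0$. If $a_1a_2<0$, they show that $\mathcal U_r$ contains all data that are small in $W^{1,\infty}$, and they ask whether the smallness can be dropped [1, Remark 2.2].

The case of equal viscosities was treated earlier in [2, 3]. See [4, 5] for recent results on lifespan and decay. For two fluids, subcritical well-posedness was proved by potential theory in [6, 7] and by paralinearization in [8, 9]. The potential-theoretic scheme, which is also the scheme of [1], was recently carried to critical Besov spaces in [10].

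### What is new

The main contribution is the proof, which replaces each main step of [1].

| Step | In [1] | Here |
|---|---|---|
| Singular integrals | Multilinear estimates imported from earlier papers | One Fourier identity and the algebra $H^\sigma(\mathbb R^2)$ |
| Solving for the density | Two-phase theory, Rellich identities, Neumann series | Fredholm alternative and maximum principle |
| Parabolicity | Localization, frozen coefficients, a homotopy of operators | A short computation modulo lower-order terms |
| Evolution and smoothing | Maximal regularity in weighted Hölder spaces [11], parameter trick | One energy inequality and translation invariance |

The proof also gives $\mathcal U_r=\mathcal O_r$ for all viscosities, and it applies to any number of layers (Section 6).

Several of the ideas have precedents. Lemma 3 is an elementary relative of the fact that Weil–Petersson curves have Hilbert–Schmidt Grunsky operators [12]. Fredholm's method for layer potentials is classical; see [13] for the two-phase Muskat problem. Deducing strong bounds from a Lipschitz estimate in a weaker norm is the idea of nonlinear interpolation [14, 15]. The use of symmetries to obtain smoothing is in the spirit of [16].

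### Notation and standard facts

Throughout, $s=r-1>1/2$, $\Lambda=1+|D|$ and $\|u\|_t=\|\Lambda^tu\|_{L^2}$. The Hilbert transform $H$ has symbol $-i\operatorname{sgn}\xi$, so $H^2=-1$ and $H\partial_x=|D|$. Products and quotients of pairs of functions are taken componentwise, and $z=(z_1,z_2)$. The Fréchet derivative is denoted by $d$.

Besides basic functional analysis, complex analysis and ODE theory, we use two textbook facts.

**(F1)** For $t>m/2$, $H^t(\mathbb R^m)$ is a Banach algebra of continuous functions vanishing at infinity. If $F$ is holomorphic on an open set $U\ni0$ and $F(0)=0$, then $q\mapsto F\circ q$ is a smooth map from the open set $\{q\in H^t:q(\mathbb R^m)\subset U\}$ to $H^t$. See [17, Chapters 4–5].

**(F2)** (Sokhotski–Plemelj [18, Chapter 2].) Let $z(x)=x+if(x)$ with $f\in C^1$ real, and let $\gamma\in C_c^\infty(\mathbb R)$. Then
$$\zeta\mapsto\frac1{\pi i}\int\frac{\gamma(y)z'(y)}{\zeta-z(y)}\,dy$$
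extends continuously to the graph from above and from below. Its limit at $z(x)$ is the principal value minus $\gamma(x)$ from above, and the principal value plus $\gamma(x)$ from below.

## 2. The Cauchy operator

**Lemma 2.** *Let $b\in H^s$, and let $M$ be a Fourier multiplier whose symbol is bounded by $Ce^{-c|\xi|}$ with $c>0$. Then $[H,b]$, $bM$, $Mb$ and $b-\Lambda^{-s}b\Lambda^s$ are compact on $H^s$.*

*Proof.* Let $T$ be one of these operators. It is linear in $b$ and has norm at most $C\|b\|_s$, so we may assume $\hat b\in C_c^\infty(-R,R)$. On the Fourier side, $\Lambda^sT\Lambda^{-s}$ has kernel $(2\pi)^{-1}\hat b(\xi-\eta)\,q\,m$. Here $q=(1+|\xi|)^s(1+|\eta|)^{-s}$, and $m$ is respectively
$$-i(\operatorname{sgn}\xi-\operatorname{sgn}\eta),\qquad M(\eta),\qquad M(\xi),\qquad 1-q^{-1}.$$
This kernel is supported in $|\xi-\eta|\le R$ and is $O((1+|\eta|)^{-1})$ there. It is therefore square integrable, and $T$ is Hilbert–Schmidt. ∎

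For $X\in\mathcal O_r$ define
$$(\mathcal C(X)\gamma)_j(x)=\sum_k\frac1\pi\,\mathrm{PV}\!\!\int\frac{z_k'(y)\gamma_k(y)}{z_j(x)-z_k(y)}\,dy,\qquad \mathcal D(X)\omega=z'\,\mathcal C(X)(\omega/z').$$
Put $c_{jk}=c_j-c_k$. The flat operator $\mathcal C_0=\mathcal C(0)=\mathcal D(0)$ is the Fourier multiplier with matrix symbol
$$-i\,(\operatorname{sgn}\xi+\operatorname{sgn}c_{jk})\,e^{-|c_{jk}\xi|},\qquad\text{where }\operatorname{sgn}0=0.\tag{3}$$
Its diagonal entries equal $H$. Its other entries are multipliers $M$ as in Lemma 2.

The next lemma contains everything we need about singular integrals.

**Lemma 3.** *There is $r_0\in(3/2,r)$ such that the following hold.*

1. *The maps $\mathcal C:\mathcal O_{r_0}\to\mathcal L(H^s)$ and $\mathcal D:\mathcal O_r\to\mathcal L(H^s)$ are smooth.*
2. *For $X\in\mathcal O_r$, the operators $\mathcal C(X)-\mathcal C_0$ and $\mathcal D(X)-\mathcal C_0$ are compact on $H^s$.*
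3. *For $X\in\mathcal O_r$, we have $\mathcal D(X)=\mathcal C_0+\partial_xK$ with $K:L^2\to H^1$ compact.*

*Proof.* Choose $\sigma$ with $\max(1,s)<\sigma<s+\frac12$, and put $r_0=\sigma+\frac12$. We claim that
$$Q_{jk}(x,y)=\frac{f_j(x)-f_k(y)}{x-y+ic_{jk}}\qquad\text{satisfies}\qquad\|Q_{jk}\|_{H^\sigma(\mathbb R^2)}\le C\|X\|_{r_0}.\tag{4}$$

For $j\ne k$, the function $t\mapsto(t+ic_{jk})^{-1}$ lies in $H^\sigma(\mathbb R)$. After a linear change of variables, each of the two terms of $Q_{jk}$ is a tensor product of two functions in $H^\sigma(\mathbb R)$. This gives (4).

For $j=k$, we may assume by density that $f_j$ is a Schwartz function. The identity
$$\frac{e^{i\theta x}-e^{i\theta y}}{x-y}=i\int_0^\theta e^{i\xi x+i(\theta-\xi)y}\,d\xi$$
gives
$$\widehat{Q_{jj}}(\xi,\eta)=\pi i\,(\operatorname{sgn}\xi+\operatorname{sgn}\eta)\,\hat f_j(\xi+\eta).$$
On the support of this function, $|\xi|+|\eta|=|\xi+\eta|$. Hence
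$$\|Q_{jj}\|^2_{H^\sigma(\mathbb R^2)}\le C\int|\theta|(1+|\theta|)^{2\sigma}|\hat f_j(\theta)|^2\,d\theta,$$
which proves (4).

The continuous function
$$1+iQ_{jk}=\frac{z_j(x)-z_k(y)}{x-y+ic_{jk}}$$
takes no value in $(-\infty,0]$. For $j=k$, its real part is $1$. For $j\neq k$, the numerator and denominator have the same real part $x-y$, so a value in $(-\infty,0]$ would force $x=y$. There the quotient is positive, because the interfaces are ordered.

By (4) and (F1), the map
$$X\mapsto L=\big(\log(1+iQ_{jk})\big)_{j,k}$$
is therefore smooth from $\mathcal O_{r_0}$ to $H^\sigma(\mathbb R^2)$.

Write $T[G]$ for the integral operator with kernel $G/\pi$. Differentiating the logarithm off the diagonal gives
$$\mathcal C(X)=\mathcal C_0-T[\partial_yL],\qquad \mathcal D(X)=\mathcal C_0+T[\partial_xL].$$
Since $L\in H^1(\mathbb R^2)$, the operator $K=T[L]$ is Hilbert–Schmidt from $L^2$ to $H^1$. This proves part 3.

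The Hilbert–Schmidt norm of $T[\partial_yL]$ on $H^s$ is a constant times
$$\big\|(1+|\xi|)^s(1+|\eta|)^{-s}\,\eta\,\hat L\big\|_{L^2}\le\big\|(1+|\xi|+|\eta|)^{\max(1,s)}\hat L\big\|_{L^2}\le C\|L\|_{H^\sigma}.$$
This proves parts 1 and 2 for $\mathcal C$. The smoothness of $\mathcal D$ follows from (F1). Finally,
$$\mathcal D-\mathcal C_0=z'(\mathcal C-\mathcal C_0)\frac1{z'}+[z',\mathcal C_0]\frac1{z'},$$
and the commutator is compact by Lemma 2. ∎

## 3. The problem at a fixed time

Fix $X\in\mathcal O_r$. For a function $W$ on $\bigcup_j\Omega_j$, let $W^+$ and $W^-$ be the pairs of its limits at $z_1(x),z_2(x)$ from above and from below. Let $\mathcal H$ be the class of holomorphic functions on $\bigcup_j\Omega_j$ that extend continuously to each $\overline{\Omega_j}$, vanish at infinity, and have $W^\pm\in H^s$. Put
$$W[\gamma](\zeta)=\sum_k\frac1{\pi i}\int\frac{\gamma_k(y)z_k'(y)}{\zeta-z_k(y)}\,dy .$$

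**Lemma 4.** *We have $\mathcal H=\{W[\gamma]:\gamma\in H^s(\mathbb R;\mathbb C^2)\}$ and $W[\gamma]^\pm=-i\mathcal C(X)\gamma\mp\gamma$.*

*Proof.* For $\gamma\in C_c^\infty$, (F2) and Lemma 3 give $W[\gamma]\in\mathcal H$ and the trace formula. The maximum modulus principle then gives
$$\sup|W[\gamma]|\le\|\mathcal C(X)\gamma\|_{L^\infty}+\|\gamma\|_{L^\infty}\le C\|\gamma\|_s.$$
Both statements therefore extend to $\gamma\in H^s$ by density.

Conversely, let $W\in\mathcal H$ and $\gamma=\frac12(W^--W^+)$. Then $W-W[\gamma]$ is continuous across the $C^1$ curves $\Gamma_j$, so it is entire by Morera's theorem. It vanishes at infinity, so it is zero. ∎

For real $\omega$, put $\mathcal A(X)\omega=\operatorname{Im}(\mathcal D(X)\omega)$. We now reduce (1) to an equation for $\omega$.

A field $v=(v^1,v^2)$ is free of curl and divergence exactly when $W=v^1-iv^2$ is holomorphic. So admissible velocities have $W\in\mathcal H$. Conversely, every $W\in\mathcal H$ gives a field with the required regularity and decay. By Lemma 4, we can write $W=W[\omega/z']$ with a unique $\omega\in H^s$. On each interface,
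$$v^\pm\cdot(1,f')-i\,v^\pm\cdot(-f',1)=z'W^\pm=-i\mathcal D(X)\omega\mp\omega .$$
Thus the normal velocities match exactly when $\omega$ is real. In that case
$$v^\pm\cdot(-f',1)=\operatorname{Re}(\mathcal D(X)\omega),\qquad v^\pm\cdot(1,f')=\mathcal A(X)\omega\mp\omega.\tag{5}$$

Let $F$ be a primitive of $W$ on each of the simply connected domains $\Omega_j$, and put $\phi=\mu_j\operatorname{Re}F$ on $\Omega_j$. Then $\nabla\phi=\mu_jv$ there, and (5) gives
$$(\phi^+-\phi^-)_j'=-(\mu_j+\mu_{j+1})\big(\omega-A\mathcal A(X)\omega\big)_j.\tag{6}$$
Darcy's law says that $p_j=-\phi/\kappa-\rho_jg\operatorname{Im}\zeta$ for some such $F$. By (6), the pressure jumps are constant along both interfaces exactly when
$$(1-A\mathcal A(X))\,\omega=\Theta X'.\tag{7}$$
The constants of integration can then be chosen to make the jumps zero, which leaves one common constant free. Hence *admissible solutions of (1), modulo that constant, correspond bijectively to real solutions $\omega\in H^s$ of (7).*

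**Proposition 5.** *For every $X\in\mathcal O_r$, the operator $1-A\mathcal A(X)$ is invertible on $H^s(\mathbb R;\mathbb R^2)$.*

*Proof.* By (3), $E=1-A\mathcal A(0)$ is a Fourier multiplier whose bounded symbol has determinant
$$1+a_1a_2e^{-2c_1|\xi|}\ge1-|a_1a_2|>0.$$
So $E$ is invertible on every $H^t$. By Lemma 3 and the Fredholm alternative, it suffices to prove that $1-A\mathcal A(X)$ is injective.

Suppose that $\omega=A\mathcal A(X)\omega$. Part 3 of Lemma 3 gives $E\omega=\partial_x(A\operatorname{Im}K\omega)$. Hence $\omega=\psi'$ with $\psi=E^{-1}A\operatorname{Im}K\omega\in L^2$, and so $\psi\in H^{s+1}$. Integration by parts shows that $F=W[\psi]$ is a primitive of $W[\omega/z']$. By Lemma 4, the corresponding $\phi$ vanishes at infinity.

By (6), the jumps of $\phi$ are constant, hence zero. So $\phi$ is Lipschitz on $\mathbb R^2$, with $\nabla\phi=\mu v$, where $\mu=\mu_j$ on $\Omega_j$. Since the normal velocities match, $\operatorname{div}v=0$ on $\mathbb R^2$ in the sense of distributions.

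For $\varepsilon>0$, the function $\chi=\max(\pm\phi-\varepsilon,0)$ is Lipschitz and compactly supported. Therefore
$$\int\mu^{-1}|\nabla\chi|^2=\pm\int v\cdot\nabla\chi=0 .$$
Thus $\chi=0$ for both signs and all $\varepsilon$. It follows that $\phi=0$, so $v=0$, and $\omega=0$ by (5). ∎

By (5), (7) and Lemma 3, the maps
$$\omega(X)=(1-A\mathcal A(X))^{-1}\Theta X',\qquad\Phi(X)=\operatorname{Re}\big(\mathcal D(X)\omega(X)\big)\tag{8}$$
are smooth from $\mathcal O_r$ to $H^{r-1}$, for every $r>3/2$. They commute with translations in $x$. Since $\Theta_j<0$ and $H^{r-1}$ embeds in the continuous functions vanishing at infinity, $\mathcal V_r$ is open. This proves Theorem 1(a).

## 4. Gårding's inequality

For real $w\in H^{r-1}$ and $u\in H^r$, write
$$\langle w,u\rangle=(\Lambda^{r-1}w,\Lambda^ru)_{L^2},\qquad\|u\|_*=\|u\|_{r-1/2}.$$
Thus $\langle u,u\rangle=\|u\|_*^2$. Let $P_R$ be the Fourier projection onto $|\xi|\le R$.

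**Proposition 6.** *For every $X\in\mathcal V_r$ there are $c,C>0$ such that*
$$\langle d\Phi(X)u,u\rangle\le-c\|u\|_r^2+C\|u\|_*^2\qquad\text{for all }u\in H^r(\mathbb R;\mathbb R^2).\tag{9}$$

*Proof.* Call a real-linear map $T:H^r\to H^s$ *negligible* if for every $\varepsilon>0$ there is $C_\varepsilon$ with
$$\|Tu\|_s\le\varepsilon\|u\|_r+C_\varepsilon\|u\|_0.$$
Maps bounded by $C\|u\|_t$ for some $t<r$ are negligible, by interpolation. Compact maps are negligible, because they satisfy $\|T(1-P_R)\|\to0$ as $R\to\infty$.

Write $\equiv$ for equality up to a negligible function of $u$. This relation is preserved when we apply a bounded operator on $H^s$. By Lemma 2, *$H$ commutes with multiplication by functions in $\mathbb C+H^s$, up to $\equiv$.*

Put $\omega=\omega(X)$, $\gamma=\omega/z'$ and $V=\mathcal C(X)\gamma$. A dot denotes the derivative with respect to $X$ in the direction $u$. Then
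$$\dot V=H\dot\gamma+(d\mathcal C(X)u)\gamma+(\mathcal C(X)-\mathcal C_0)\dot\gamma+(\mathcal C_0-H)\dot\gamma .$$
By Lemma 3, the second term is bounded by $C\|u\|_{r_0}$, and the third is a compact function of $u$. The fourth is bounded by $C\|\dot\gamma\|_0\le C\|u\|_{r_0}$, by (3) and by (8) with $r_0$ in place of $r$. Hence $\dot V\equiv H\dot\gamma$.

The interfaces are now decoupled, so we fix $j$ and drop it from the notation. Equations (7) and (8) read
$$\omega=\Theta f'+a\operatorname{Im}(z'V),\qquad\Phi=\operatorname{Re}(z'V).\tag{10}$$
Since $\dot z'=iu'$ and $z'\dot\gamma=\dot\omega-i\gamma u'$, we have
$$(z'V)^{\boldsymbol\cdot}\equiv iVu'+H\dot\omega-i\gamma Hu'.$$
The function $H\dot\omega$ is real. Differentiating (10) therefore gives
$$\dot\omega\equiv(\Theta+a\operatorname{Re}V)\,u'-a(\operatorname{Re}\gamma)\,Hu',\qquad \dot\Phi\equiv H\dot\omega-(\operatorname{Im}V)\,u'+(\operatorname{Im}\gamma)\,Hu'.$$
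Substituting the first relation into the second yields
$$\dot\Phi\equiv\alpha Hu'+\beta u',\qquad\alpha=\operatorname{Re}(\Theta+aV-i\gamma),\qquad\beta=a\operatorname{Re}\gamma-\operatorname{Im}V .$$
By (10), $z'(\Theta+aV-i\gamma)=\Theta+a\Phi$. Therefore
$$\alpha=\frac{\Theta+a\Phi}{1+f'^2}.$$
This continuous function is negative by the Rayleigh–Taylor condition, and it tends to $\Theta<0$ at infinity. So $\alpha\le-2c$ for some $c>0$.

Let $w=\Lambda^ru$. We have $Hu'\equiv\Lambda u$ and $u'\equiv-H\Lambda u$. Since $\alpha-\Theta$ and $\beta$ belong to $H^s$, Lemma 2 gives
$$\dot\Phi\equiv\Lambda^{-s}\Big(\alpha w-\tfrac12(\beta H+H\beta)w\Big).$$
The operator $\beta H+H\beta$ is skew-adjoint on $L^2$. Hence
$$\langle\dot\Phi,u\rangle\le-2c\|u\|_r^2+\big(\varepsilon\|u\|_r+C_\varepsilon\|u\|_0\big)\|u\|_r$$
after summing over $j$. Young's inequality gives (9). ∎

## 5. The evolution

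The remaining parts of Theorem 1 follow from a general statement. Let $\tau_hu=u(\cdot+h)$.

**Proposition 7.** *Let $\mathcal V\subset H^r$ be open and translation invariant. Suppose that $\Phi\in C^\infty(\mathcal V,H^{r-1})$ commutes with translations and satisfies (9) at each point of $\mathcal V$. Then conclusions (b), (c) and (d) of Theorem 1 hold for $\partial_tX=\Phi(X)$ in $\mathcal V$.*

Inequality (9) makes the flow Lipschitz in $H^{r-1/2}$. The idea is to recover the missing half derivative by comparing a solution with its own translates.

*Proof.* **Step 1: uniqueness.** Fix $\bar X\in\mathcal V$, and let $B_\delta$ be the open ball of radius $\delta$ about $\bar X$ in $H^r$. By continuity of $d\Phi$, we can choose $\delta$ so that $B_{2\delta}\subset\mathcal V$, the maps $\Phi$ and $d\Phi$ are bounded on $B_{2\delta}$, and (9) holds there with uniform constants. Integrating (9) along segments gives
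$$\langle\Phi(X)-\Phi(Y),X-Y\rangle\le C\|X-Y\|_*^2\qquad\text{for }X,Y\in B_{2\delta}.\tag{11}$$

If $u$ is continuous in $H^r$ and $C^1$ in $H^{r-1}$, then $\frac d{dt}\|u\|_*^2=2\langle\partial_tu,u\rangle$. This follows from
$$\|u(t)\|_*^2-\|u(t')\|_*^2=\langle u(t)-u(t'),u(t)+u(t')\rangle.$$
So any two solutions that stay in $B_{2\delta}$ satisfy
$$\|X(t)-Y(t)\|_*\le e^{Ct}\|X(0)-Y(0)\|_*.\tag{12}$$
As $\bar X$ is arbitrary, two solutions that agree at some time agree for a while afterwards. This proves uniqueness in the class of (b).

**Step 2: a seminorm that measures high frequencies.** For $R\ge1$ put
$$[u]_R^2=\int_0^{1/R}\|\tau_hu-u\|_*^2\,\frac{dh}{h^2}.$$
The weight $\int_0^{1/R}|e^{ih\xi}-1|^2h^{-2}\,dh$ is at most $C|\xi|$, and it is at least $c|\xi|$ when $|\xi|\ge R$. By Plancherel's theorem, with constants independent of $R$,
$$[u]_R\le C\|u\|_r,\qquad\|(1-P_R)u\|_r\le C[u]_R,\qquad\|u\|_r\le C[u]_R+2R\|u\|_{r-1}.\tag{13}$$
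Moreover, $[u]_R\to0$ as $R\to\infty$, for each $u\in H^r$.

**Step 3: approximate solutions.** Choose $R_0\ge1$ such that $\|\tau_h\bar X-\bar X\|_r\le\delta$ for $0\le h\le1/R_0$. For these $h$ we have $\tau_hB_\delta\subset B_{2\delta}$.

Let $R_1\ge R_0$, $\eta>0$ and $T\in(0,1]$ be parameters, to be fixed below. For $X_0\in B_\eta$ and integers $N\ge R_1$, consider the ordinary differential equation
$$\partial_tX_N=P_N\Phi(X_N),\qquad X_N(0)=P_NX_0$$
in the Hilbert space $P_NH^r$. Its vector field is bounded and Lipschitz on $B_{2\delta}\cap P_NH^r$. By (13), its initial value satisfies $\|P_NX_0-\bar X\|_r\le\eta+C[\bar X]_{R_1}$.

Since $P_N$ is symmetric and fixes differences of solutions, (12) also holds for this equation, uniformly in $N$. As long as $X_N$ stays in $B_\delta$ and $t\le T$, we may apply (12) to $X_N$ and $\tau_hX_N$. Integration in $h$ gives the key bound
$$[X_N(t)]_R\le C[X_0]_R\qquad\text{for all }R\ge R_0.\tag{14}$$
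Also $\|X_N(t)-X_N(0)\|_{r-1}\le Ct$, because $\Phi$ is bounded. Applying (13) to $X_N(t)-X_N(0)$, we obtain
$$\|X_N(t)-\bar X\|_r\le C\big([\bar X]_{R_1}+\eta+R_1T\big),$$
with $C$ independent of $N$, $X_0$ and the three parameters.

Choose $R_1$ large, and then $\eta$ and $T$ small, so that this bound and the bound on the initial value are less than $\delta/2$. By continuation, every $X_N$ exists on $[0,T]$, stays in $B_{\delta/2}$, and satisfies (14).

**Step 4: existence and continuous dependence.** For $M>N$, (11), (13) and (14) give
$$
\begin{aligned}
\tfrac12\tfrac d{dt}\|X_M-X_N\|_*^2&=\langle\Phi(X_M)-\Phi(X_N),X_M-X_N\rangle+\langle\Phi(X_N),(1-P_N)X_M\rangle\\
&\le C\|X_M-X_N\|_*^2+C[X_0]_N .
\end{aligned}
$$
By Gronwall's inequality, $(X_N)$ is a Cauchy sequence in $C([0,T],H^{r-1/2})$. By (13) and (14), for every $R\ge R_0$,
$$\|X_M(t)-X_N(t)\|_r\le C[X_0]_R+2R\|X_M(t)-X_N(t)\|_* .$$
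So $(X_N)$ converges in $C([0,T],H^r)$. The limit $X$ satisfies (14) and
$$X(t)=X_0+\int_0^t\Phi(X(t'))\,dt'\quad\text{in }H^{r-1}.$$
It is therefore a solution in the required class.

If $Y$ is the solution with initial value $Y_0\in B_\eta$, then (12)–(14) give
$$\sup_{[0,T]}\|X-Y\|_r\le C[X_0]_R+CR\|X_0-Y_0\|_r\qquad\text{for }R\ge R_0.$$
Letting first $Y_0\to X_0$ and then $R\to\infty$ shows that the solution map is continuous from $B_\eta$ to $C([0,T],H^r)$. The equation then gives continuity into $C^1([0,T],H^{r-1})$.

**Step 5: smoothing.** Let $k\ge1$ and $Y\in\mathcal V\cap H^{r+k}$. Differentiate $\tau_h\Phi(Y)=\Phi(\tau_hY)$ a total of $k$ times at $h=0$. The chain rule gives
$$\partial_x^k\Phi(Y)=d\Phi(Y)\partial_x^kY+\sum d^m\Phi(Y)\big[\partial_x^{k_1}Y,\dots,\partial_x^{k_m}Y\big].\tag{15}$$
The sum is finite, and in each term $m\ge2$, $k_i\ge1$ and $k_1+\dots+k_m=k$. In particular, $\Phi$ is smooth from $\mathcal V\cap H^{r+k}$ to $H^{r+k-1}$.

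Now take $Y=X_N(t)$, which belongs to every Sobolev space, and put
$$e=\|\partial_x^kY\|_*^2,\qquad G=\|\partial_x^kY\|_r.$$
All constants below are independent of $N$ and $t$. Since $X_N\to X$ uniformly in $H^r$, all these $Y$ lie in one compact subset of $\mathcal V$. So each $d^m\Phi(Y)$ is uniformly bounded.

For $0<j<k$, splitting frequencies at $R$ and interpolating gives
$$\|\partial_x^jY\|_r\le R^j\|Y\|_r+\|(1-P_R)Y\|_r^{1-j/k}\,G^{j/k}.$$
By (13) and (14), $\|(1-P_R)Y\|_r\to0$ uniformly as $R\to\infty$. Hence, for every $\varepsilon>0$,
$$\|\partial_x^jY\|_r\le(C_\varepsilon+\varepsilon G)^{j/k}.$$
The sum in (15) therefore has $H^{r-1}$ norm at most $C(C_\varepsilon+\varepsilon G)$. By (9),
$$\tfrac12\tfrac{de}{dt}=\langle\partial_x^k\Phi(Y),\partial_x^kY\rangle\le-cG^2+Ce+C(C_\varepsilon+\varepsilon G)G .$$
Hölder's inequality on the Fourier side gives $e\le\|Y\|_r^{1/k}G^{2-1/k}\le CG^{2-1/k}$. Taking $\varepsilon$ small and using Young's inequality, we obtain, with new constants,
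$$\frac{de}{dt}\le C-c\,e^{2k/(2k-1)}.$$
For large $C_k$, the function $C_kt^{1-2k}$ is a supersolution of this inequality on $(0,1]$, and it tends to infinity as $t\to0$. Thus $e(t)\le C_kt^{1-2k}$, uniformly in $N$.

It follows that on each interval $[t_0,T]$ with $t_0>0$, the limit $X$ is bounded in every Sobolev space. By interpolation, it is continuous in every Sobolev space. If $X\in C^m((0,T],H^k)$ for all $k$, then the same holds for $\partial_tX=\Phi(X)$, by the smoothness noted after (15). By induction, $X\in C^\infty((0,T],H^k)$ for all $k$.

**Step 6: maximal solutions.** Local existence and uniqueness give (b).

Let $T'<T^+$. Cover the compact set $X([0,T'])$ by finitely many of the balls $B_\eta$ from Step 3, and let $T_*$ be the smallest of their existence times. Applying Step 4 on finitely many consecutive intervals of length at most $T_*$ proves (c).

For $0<t<T'$, restart the solution at a time $t_0\in[0,t)$ with $t-t_0<T_*$. Step 5 shows that it is smooth near $t$ with values in every $H^k$. With Sobolev embedding, this proves (d). ∎

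Propositions 6 and 7, together with Section 3, prove Theorem 1.

## 6. Two complements

**The set $\mathcal U_r$ of [1] equals $\mathcal O_r$.** Our operator $\mathcal A(X)=(\mathcal A_{jk})$ is the operator of the same name in [1]. There, $\mathcal U_r$ is the set of $X\in\mathcal O_r$ for which
$$1-a_1a_2(1-a_1\mathcal A_{11})^{-1}\mathcal A_{12}(1-a_2\mathcal A_{22})^{-1}\mathcal A_{21}\tag{16}$$
is invertible on $L^2$.

Let $X\in\mathcal O_r$. By part 3 of Lemma 3, $1-A\mathcal A(X)$ is a compact perturbation of $E$ on $L^2$, so it is Fredholm of index zero. Its range is closed and contains the dense subspace $H^s$, by Proposition 5. So it is invertible on $L^2$.

Applying this with $a_2$ or $a_1$ replaced by $0$ shows that the diagonal blocks $1-a_j\mathcal A_{jj}$ are invertible. The operator (16) is $(1-a_1\mathcal A_{11})^{-1}$ times a Schur complement of $1-A\mathcal A(X)$, so it is invertible too. Hence $\mathcal U_r=\mathcal O_r$. In particular, our $\mathcal V_r$ is the set used in [1], and Theorem 1 contains [1, Theorem 1.1].

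**More layers.** Theorem 1 holds for $n$ ordered interfaces with asymptotic heights $c_1>\dots>c_n$, densities $\rho_1<\dots<\rho_{n+1}$ and arbitrary positive viscosities. We used $n=2$ only to invert the flat operator $E$. Its symbol is real, continuous, and tends to the identity as $|\xi|\to\infty$. So it suffices to show that the symbol is injective at each $\xi$.

Let $\omega\in\mathbb R^n$ lie in its kernel, and put $\lambda=|\xi|$. Define
$$S(y)=\sum_k\omega_ke^{-\lambda|y-c_k|},\qquad U(y)=-\sum_k\omega_k\operatorname{sgn}(y-c_k)\,e^{-\lambda|y-c_k|}.$$
Away from the points $c_k$ we have $S'=\lambda U$ and $U'=\lambda S$. Let $\mu(y)$ be the viscosity at height $y$ in the flat configuration. By (3), the kernel equation says that $\mu U$ is continuous.

If $\lambda>0$, then $0=\int(\mu US)'=\lambda\int\mu(S^2+U^2)$. If $\lambda=0$, then $\mu U$ is constant and $U(+\infty)=-U(-\infty)$. In both cases $U=0$. Since $U$ jumps by $-2\omega_k$ at $c_k$, we conclude that $\omega=0$.
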